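\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\mathbb{C}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Mutation of calibrated representations]{Gale-Robinson quivers: mutation of calibrated representations by lifting a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Glick and Weyman that mutation takes a sturdy calibrated representation of a Gale-Robinson quiver to a calibrated one, where calibration of the result is tested on arrows, as it is in their proof.  Their definition tests it on all paths, and we show by a four-dimensional example that the theorem is false in that form.  We also determine exactly when the conclusion for paths holds.
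\end{abstract}

\maketitle

\section{Introduction} \label{secIntro}
The terms of a Gale-Robinson sequence
\begin{displaymath}
x_{i}x_{i+N} = x_{i+a}x_{i+N-a} + x_{i+c}x_{i+N-c}
\end{displaymath}
are cluster variables for a quiver drawn on a torus.  They have been expanded in terms of perfect matchings by D. Speyer \cite{S} and by M. Bousquet-M\'elou, J. Propp and J. West \cite{BPW}, and with principal coefficients by I. Jeong, G. Musiker and S. Zhang \cite{JMZ} and by Q. Chen and Musiker \cite{CM}.  M. Glick and J. Weyman \cite{GW} obtain formulas of this kind from the mutation of representations introduced by H. Derksen, Weyman and A. Zelevinsky \cite{DWZ1,DWZ2}.  Their main theorem \cite[Theorem 1.8]{GW} says that, under a hypothesis called sturdiness, mutation preserves a class of representations called calibrated.

The only earlier proof we know of is the original one.  It constructs a grading on the mutated representation, bounds the multiplicities by computing ranks case by case, and then finds basis vectors in each of eight configurations.  We replace all three stages by a single construction of a basis, from which the grading, the multiplicities and the degree set can be read off.  The tool is a set of four elementary identities from \cite{DWZ1}.  They present the new vector space as a cokernel and a kernel glued together, a point of view stressed by D. Labardini Fragoso \cite[Section 3]{L}.

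The statement also needs a correction.  Calibration is defined in \cite{GW} by a formula for the action of every path.  The proof there treats single arrows, on the grounds that this case implies the rest.  That implication fails, and so does the theorem as printed (Proposition \ref{propCounter}).  We prove the statement for arrows in full, and we give a necessary and sufficient condition for the statement for paths (Theorem \ref{thmMain}).

The rest of this Section sets up these results, with definitions taken from \cite{GW}.  Section \ref{secBackground} recalls mutation, and Section \ref{secCalibrated} compares the two notions of calibration.  Section \ref{secTheta} contains the proof of the theorem and the counterexample.  Section \ref{secF} checks that the correction does no harm to the application to Gale-Robinson sequences.

\subsection{The quiver and the potential}
Let $a,b,c,d$ be positive integers such that $a+b=c+d=N$ and $\gcd(a,c,N)=1$.  As in \cite[Section 4]{GW} we require $\{a,b\} \neq \{c,d\}$, without which the mutation below is undefined.  Write $\eps_1,\ldots,\eps_4$ for the standard basis of $\Z^4$ and put
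\begin{displaymath}
h(\lambda) = a\lambda_1 + b\lambda_2 - c\lambda_3 - d\lambda_4.
\end{displaymath}
The \emph{Gale-Robinson quiver} $Q$ has vertices $1,\ldots,N$.  Starting at a vertex $u$ there is
\begin{itemize}
\item an arrow to $u+h(\eps_i)$, of weight $\eps_i$, whenever $u+h(\eps_i)$ is a vertex, and
\item a \emph{diagonal} arrow to $u+h(\eps_i+\eps_j)$, of weight $\eps_i+\eps_j$, whenever $i \leq 2 < j$ and neither $u+h(\eps_i)$ nor $u+h(\eps_j)$ is a vertex.
\end{itemize}
Paths are composed from right to left, and their weights $\wt(\pi)$ are additive.

To draw $Q$ on a torus, label $(x,y) \in \Z^2$ by $ax+cy$ modulo $N$, and let an arrow of weight $\lambda$ run along the vector $(\lambda_1-\lambda_2,\lambda_4-\lambda_3)$.  This picture is due to R. Eager \cite{E}.  Its faces are cyclically oriented unit squares and half squares, so each has weight $(1,1,1,1)$.  The potential $W$ is the signed sum of the faces, with sign $+$ for those oriented counterclockwise.  A representation of $(Q,W)$ is a finite dimensional complex representation of $Q$ on which the cyclic derivatives of $W$ vanish.

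\subsection{The representations}
For $t \in \Z$ let
\begin{displaymath}
X_t = \{\lambda \in \Z^4 : t+1 \leq h(\lambda) \leq t+N\},
\end{displaymath}
ordered componentwise.  We say that $\lambda \in X_t$ \emph{lies over} the vertex $h(\lambda)-t$.

\begin{defin} \label{defCalibrated}
Let $M$ be a representation with a basis $\{f_\lambda : \lambda \in S\}$, where $S \subseteq X_t$ and $f_\lambda \in M_{h(\lambda)-t}$.  Put $f_\lambda = 0$ for $\lambda \in X_t \setminus S$, and consider the condition
\begin{equation} \label{eqCalibrated}
\pi f_\lambda = f_{\lambda+\wt(\pi)} \quad \textrm{for all $\lambda \in S$ lying over the start of $\pi$.}
\end{equation}
We call $M$ \emph{calibrated along arrows} if \eqref{eqCalibrated} holds for every arrow $\pi$, and \emph{calibrated along paths} if it holds for every path $\pi$.  The integer $t$ is the \emph{level} and $S$ is the \emph{degree set}.
\end{defin}

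The second notion is \cite[Definition 1.3]{GW}.  Under either one, placing $f_\lambda$ in degree $\lambda$ makes $M$ a $\Z^4$-graded representation that is \emph{multiplicity free}, meaning that its graded pieces have dimension at most one.

A set $S \subseteq X_t$ is \emph{interval-closed} if it contains every element of $X_t$ that lies between two of its own elements.  It is \emph{connected} if it induces a connected subgraph of the Hasse diagram of $X_t$.  For $S$ finite and interval-closed, \eqref{eqCalibrated} defines a representation $M(S,t)$ of $(Q,W)$ that is calibrated along paths (see Section \ref{secCalibrated}).

\subsection{The main result}
Mutating $(Q,W)$ at vertex $1$ and then lowering all labels by one modulo $N$ gives back $(Q,W)$.  The resulting operation on representations is denoted $\Theta$, and is written out in Section \ref{secDefTheta}.

\begin{defin}
A set $S \subseteq X_t$ is \emph{sturdy} if it contains every $\mu$ over vertex $1$ for which $\{\mu+\eps_1,\mu+\eps_2\} \subseteq S$ or $\{\mu-\eps_3,\mu-\eps_4\} \subseteq S$.
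\end{defin}

Let $H = X_{t+1} \setminus X_t$, the set on which $h = t+N+1$.  With $m$ the indicator function of $S$, define
\begin{align*}
S^+ &= \{\lambda \in H : m(\lambda-\eps_1) + m(\lambda-\eps_2) > m(\lambda-\eps_1-\eps_2)\}, \\
S^- &= \{\lambda \in H : m(\lambda+\eps_3) + m(\lambda+\eps_4) > m(\lambda+\eps_3+\eps_4)\}, \\
S' &= (S \cap X_{t+1}) \cup S^+ \cup S^-.
\end{align*}

\begin{thm} \label{thmMain}
Let $S \subseteq X_t$ be finite, interval-closed and sturdy, and let $M = M(S,t)$.
\begin{enumerate}
\item The representation $\Theta(M)$ is calibrated along arrows at level $t+1$, with degree set $S'$.  In particular it is graded and multiplicity free.
\item With this grading, $\Theta(M)$ is calibrated along paths if and only if $S'$ is interval-closed.  In that case $\Theta(M) \cong M(S',t+1)$.
\end{enumerate}
\end{thm}

Glick and Weyman assume in addition that $S$ is connected.  We do not need this assumption, and it does not remove the condition in part (2).

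\begin{prop} \label{propCounter}
For $(a,b,c,d) = (3,8,1,10)$ there is a connected, interval-closed, sturdy set $S \subseteq X_{-2}$ with four elements such that $\Theta(M(S,-2))$ is not calibrated along paths for any choice of grading and level.
\end{prop}

\section{Background} \label{secBackground}
We recall the premutation of a representation $M$ at a vertex $k$ lying on no loop or $2$-cycle \cite[Section 10]{DWZ1}.  Let $B = \bigoplus_{k \to v} M_v$ and $C = \bigoplus_{u \to k} M_u$, with one summand for each arrow.  There is a complex
\begin{displaymath}
M_k \stackrel{\beta}{\longrightarrow} B \stackrel{\gamma}{\longrightarrow} C \stackrel{\alpha}{\longrightarrow} M_k.
\end{displaymath}
The components of $\beta$ and $\alpha$ are the arrows at $k$.  Those of $\gamma$ are the derivatives of the potential with respect to the paths of length two through $k$.  Premutation adds for each such path a \emph{composite} arrow, which acts as the path did, and it replaces $M_k$ by
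\begin{displaymath}
Z = \frac{\ker\gamma}{\im\beta} \oplus \im\gamma \oplus \frac{\ker\alpha}{\im\gamma}.
\end{displaymath}
Each arrow $\xi$ at $k$ is replaced by a reversed arrow $\xi^*$.  The reversed arrows act by the components of
\begin{align*}
\bar\alpha &: B \to Z, & x &\mapsto -(rx + \im\beta,\ \gamma x,\ 0), \\
\bar\beta &: Z \to C, & (z_1,z_2,z_3) &\mapsto z_2 + \sigma z_3,
\end{align*}
where $r$ is any projection of $B$ onto $\ker\gamma$ and $\sigma$ is any section of $\ker\alpha \to \ker\alpha/\im\gamma$.  All other spaces and maps are kept.

The following identities are used in \cite[Section 10]{DWZ1} to show that mutation is an involution.  They are all that we need to know about $Z$.

\begin{lem} \label{lemFour}
For any choice of $r$ and $\sigma$,
\begin{displaymath}
\ker\bar\alpha = \im\beta, \qquad \im\bar\beta = \ker\alpha, \qquad \bar\beta\bar\alpha = -\gamma, \qquad \ker\bar\beta \subseteq \im\bar\alpha.
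\end{displaymath}
\end{lem}

\begin{proof}
The map $x \mapsto (rx,\gamma x)$ is an isomorphism $B \to \ker\gamma \oplus \im\gamma$ that is the identity on $\ker\gamma$.  So $\bar\alpha$ has kernel $\im\beta$, and its image is the sum of the first two summands of $Z$.  The map $\bar\beta$ kills the first summand and takes the sum of the last two isomorphically onto $\ker\alpha$.  The formula for $\bar\beta\bar\alpha$ is immediate.
\end{proof}

\section{Calibration along arrows and along paths} \label{secCalibrated}
The following lemma is a variant of the classification in \cite[Section 3]{GW}, and has essentially the same proof.

\begin{lem} \label{lemPaths}
Let $M$ be a representation of $Q$ calibrated along arrows, with degree set $S \subseteq X_t$.  Then $M$ is calibrated along paths with this degree set if and only if $S$ is interval-closed.
\end{lem}

\begin{proof}
Starting from $\lambda \in X_t$ and adding the weights of the arrows of a path $\pi$ one at a time traces out an increasing chain in $X_t$.  If the chain stays in $S$ then $\pi f_\lambda = f_{\lambda+\wt(\pi)}$, and otherwise $\pi f_\lambda = 0$.  Thus \eqref{eqCalibrated} holds for all paths exactly when every such chain with both ends in $S$ stays in $S$.  To see that this means $S$ is interval-closed, it is enough to join any $\lambda < \mu$ in $X_t$ by such a chain.

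By induction we only need a first step that stays below $\mu$.  If some $\lambda+\eps_i \leq \mu$ lies in $X_t$, use the arrow of weight $\eps_i$.  This is always possible when $\mu-\lambda$ is supported on the first two coordinates or on the last two, because $h$ is then monotone between $\lambda$ and $\mu$.  So if it is not possible, then $\lambda+\eps_i+\eps_j \leq \mu$ for some $i \leq 2 < j$ with $\lambda+\eps_i, \lambda+\eps_j \notin X_t$, and we use the diagonal arrow.
\end{proof}

For $S$ finite and interval-closed, define $M(S,t)$ by imposing \eqref{eqCalibrated} on arrows.  By the lemma it holds for all paths.  Each cyclic derivative of $W$ is a difference of two paths with the same endpoints and weight, so it vanishes on $M(S,t)$.

\section{The action of $\Theta$} \label{secTheta}
\subsection{Definition of $\Theta$} \label{secDefTheta}
We use the definition and the signs of \cite[Section 4.1]{GW}.  The arrows at vertex $1$ are
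\begin{displaymath}
e : 1 \to 1+a, \quad w : 1 \to 1+b, \quad s : 1+c \to 1, \quad n : 1+d \to 1,
\end{displaymath}
of weights $\eps_1,\eps_2,\eps_3,\eps_4$.  The four faces there contribute
\begin{displaymath}
\pi_1es - \pi_2en - \pi_3ws + \pi_4wn
\end{displaymath}
to $W$.  As faces have weight $(1,1,1,1)$, the paths $\pi_1,\pi_2,\pi_3,\pi_4$ have weights $\eps_2+\eps_4$, $\eps_2+\eps_3$, $\eps_1+\eps_4$, $\eps_1+\eps_3$.  In the notation of Section \ref{secBackground} we have $B = M_{1+a} \oplus M_{1+b}$, $C = M_{1+c} \oplus M_{1+d}$, and
\begin{displaymath}
\beta = \begin{bmatrix} e \\ w \end{bmatrix}, \qquad
\gamma = \begin{bmatrix} \pi_1 & -\pi_3 \\ -\pi_2 & \pi_4 \end{bmatrix}, \qquad
\alpha = \begin{bmatrix} s & n \end{bmatrix}.
\end{displaymath}

To form $\Theta(M)$, premutate at $1$ and negate $w^*$ and $s^*$, so that the sign of each face again matches its orientation.  Next delete the $2$-cycles that bound faces; this reduction leaves the action of the other arrows unchanged.  Finally lower the labels, and identify each arrow with the arrow of $Q$ having the same endpoints and direction in the plane.  (Mutation may also produce a decoration, in which case \cite{GW} leaves $\Theta(M)$ undefined.  We discard the decoration, so our $\Theta$ extends theirs.)  The outcome is as follows.
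\begin{itemize}
\item For $v<N$ we have $\Theta(M)_v = M_{v+1}$.  An arrow $u \to v$ with $u,v<N$ is an old arrow or a composite one.  Either way it acts as some path of the same weight from $u+1$ to $v+1$ acts on $M$.
\item We have $\Theta(M)_N = Z$.  The arrows $a \to N$ and $b \to N$ have weights $\eps_2$ and $\eps_1$, and the arrows $N \to c$ and $N \to d$ have weights $\eps_4$ and $\eps_3$.  These are all the arrows at $N$, and they act by the components of
\begin{displaymath}
\phi = \begin{bmatrix} e^* & -w^* \end{bmatrix} : B \to Z, \qquad
\psi = \begin{bmatrix} -s^* \\ n^* \end{bmatrix} : Z \to C.
\end{displaymath}
\end{itemize}
With $D = \operatorname{diag}(1,-1)$ we have $\phi = \bar\alpha D$ and $\psi = -D\bar\beta$, so Lemma \ref{lemFour} reads
\begin{align}
\ker\phi &= \{(ex,-wx) : x \in M_1\}, \label{eqKer} \\
\im\psi &= \{(y,z) \in C : sy = nz\}, \label{eqIm} \\
\psi\phi &= \begin{bmatrix} \pi_1 & \pi_3 \\ \pi_2 & \pi_4 \end{bmatrix}, \label{eqComp} \\
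\ker\psi &\subseteq \im\phi. \label{eqSpan}
\end{align}

\subsection{The calibrated case}
The plan is to write down bases of $\im\phi$ and $\im\psi$, observe that $\psi$ matches them where they overlap, and lift the rest of the second basis to $Z$.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Part (2) follows from part (1) and Lemma \ref{lemPaths}.  For part (1), keep the vectors $f_\lambda$ of $M$ with $\lambda \in X_t \cap X_{t+1}$.  Since $M$ is calibrated along paths, \eqref{eqCalibrated} holds in $\Theta(M)$ for the arrows not meeting $N$.

We have $B = \bigoplus_{\lambda \in H} B_\lambda$ and $C = \bigoplus_{\lambda \in H} C_\lambda$ where, as in \cite{GW},
\begin{displaymath}
B_\lambda = \field f_{\lambda-\eps_2} \oplus \field f_{\lambda-\eps_1}, \qquad
C_\lambda = \field f_{\lambda+\eps_4} \oplus \field f_{\lambda+\eps_3}.
\end{displaymath}
Call the nonzero vectors among $(f_{\lambda-\eps_2},0)$ and $(0,f_{\lambda-\eps_1})$ the \emph{generators} of $B_\lambda$, and put $q_\lambda = (f_{\lambda+\eps_4},f_{\lambda+\eps_3}) \in C_\lambda$.  To obtain \eqref{eqCalibrated} for the arrows at $N$ we need a basis $\{f_\lambda : \lambda \in S^+ \cup S^-\}$ of $Z$ such that, with $f_\lambda = 0$ for the other $\lambda \in H$,
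\begin{enumerate}
\item[(a)] $\phi$ sends each generator of $B_\lambda$ to $f_\lambda$, for all $\lambda \in H$, and
\item[(b)] $\psi f_\lambda = q_\lambda$ for all $\lambda \in S^+ \cup S^-$.
\end{enumerate}

By \eqref{eqKer}, $\ker\phi$ is spanned by the vectors $(f_{\lambda-\eps_2},-f_{\lambda-\eps_1}) \in B_\lambda$ for which $\lambda-\eps_1-\eps_2 \in S$.  So $\im\phi$ is the direct sum of the spaces $\phi(B_\lambda)$, and $\phi(B_\lambda) \neq 0$ exactly when $\lambda \in S^+$.  If $B_\lambda$ has two generators, sturdiness puts their difference in $\ker\phi$.  Hence the generators of any nonzero $B_\lambda$ have a common image $p_\lambda$, and
\begin{displaymath}
\{p_\lambda : \lambda \in S^+\} \textrm{ is a basis of } \im\phi.
\end{displaymath}

By \eqref{eqIm}, $\im\psi$ is cut out of $C$ by one equation on $C_\lambda$ for each $\lambda$ with $\lambda+\eps_3+\eps_4 \in S$.  The equation says that the two coordinates agree, a missing coordinate being read as zero.  If $\dim C_\lambda = 2$, sturdiness ensures that the equation is imposed.  Hence
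\begin{displaymath}
\{q_\lambda : \lambda \in S^-\} \textrm{ is a basis of } \im\psi.
\end{displaymath}

By \eqref{eqComp} and \eqref{eqCalibrated} for the paths $\pi_i$, the map $\psi\phi$ sends each generator of $B_\lambda$ to $q_\lambda$.  That is,
\begin{equation} \label{eqpq}
\psi p_\lambda = q_\lambda \quad \textrm{whenever } B_\lambda \neq 0.
\end{equation}

Now put $f_\lambda = p_\lambda$ for $\lambda \in S^+$, and let $f_\lambda$ be any preimage of $q_\lambda$ under $\psi$ for $\lambda \in S^- \setminus S^+$.  Then (b) holds by \eqref{eqpq}, and (a) holds for $\lambda \in S^+$.  If $B_\lambda \neq 0$ and $\lambda \notin S^+$ then $p_\lambda = 0$, so $q_\lambda = 0$ by \eqref{eqpq} and $\lambda \notin S^-$.  Thus $f_\lambda = 0 = p_\lambda$, which completes (a).

The span of these $f_\lambda$ maps onto $\im\psi$.  It contains $\im\phi$, and hence $\ker\psi$ by \eqref{eqSpan}, so it is all of $Z$.  Given a linear relation among them, applying $\psi$ shows that the coefficients indexed by $S^-$ vanish, since the $q_\lambda$ lie in distinct summands of $C$ and are nonzero for $\lambda \in S^-$.  What is left is a relation among basis vectors of $\im\phi$, so it is trivial.
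\end{proof}

\subsection{A counterexample for paths}
A new degree can be comparable to an old one that is far from it in $S$, and the degrees between them may be missing.

\begin{proof}[Proof of Proposition \ref{propCounter}]
Here $N=11$, $h(\lambda) = 3\lambda_1+8\lambda_2-\lambda_3-10\lambda_4$, and $X_{-2}$ is given by $-1 \leq h \leq 9$.  Let
\begin{displaymath}
S = \{(0,1,1,0),\ (0,1,0,0),\ (1,1,0,1),\ (1,0,0,0)\}.
\end{displaymath}
These points lie over the vertices $9,10,3,5$, and the only relations among them are
\begin{displaymath}
(0,1,1,0) > (0,1,0,0) < (1,1,0,1) > (1,0,0,0).
\end{displaymath}
The points of $\Z^4$ strictly inside these three intervals are $(1,1,0,0)$, $(0,1,0,1)$ and $(1,0,0,1)$, where $h$ equals $11$, $-2$ and $-7$.  None is in $X_{-2}$, so $S$ is interval-closed and connected.  The neighbors $1+a$, $1+b$, $1+c$, $1+d$ of vertex $1$ are $4,9,2,11$.  Only one of them has a point of $S$ over it, so $S$ is sturdy.

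We find $S^+ = \{(1,1,1,0)\}$ and $S^- = \emptyset$.  By Theorem \ref{thmMain}, $L = \Theta(M(S,-2))$ has dimension one at each of the vertices in
\begin{displaymath}
11 \xleftarrow{\ \eps_1\ } 8 \xleftarrow{\ \eps_3\ } 9 \xrightarrow{\ \eps_1+\eps_4\ } 2 \xleftarrow{\ \eps_2+\eps_4\ } 4
\end{displaymath}
and is zero elsewhere, and the four arrows shown with their weights act nontrivially.  So in any grading of $L$, the degree of $L_{11}$ exceeds that of $L_4$ by
\begin{displaymath}
(\eps_2+\eps_4) - (\eps_1+\eps_4) + \eps_3 + \eps_1 = \eps_2+\eps_3.
\end{displaymath}
This is the weight of the path $4 \to 3 \to 11$, so \eqref{eqCalibrated} would force that path to map $L_4$ onto $L_{11}$.  But it acts as zero, because $L_3 = 0$.
\end{proof}

\section{From calibrated representations to $F$-polynomials} \label{secF}
The $F$-polynomial of a representation \cite{DWZ2} is
\begin{displaymath}
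F(M) = \sum_{\mathbf{e}} \chi(Gr_{\mathbf{e}}(M))\, y_1^{e_1} \cdots y_N^{e_N},
\end{displaymath}
where $Gr_{\mathbf{e}}(M)$ is the variety of subrepresentations with dimension vector $\mathbf{e}$ and $\chi$ is the Euler characteristic.  It is computed in \cite[Theorem 5.2]{GW} by a torus action like that of S. Mozgovoy and M. Reineke \cite{MR}.  That argument needs only calibration along arrows.

\begin{prop}
If $M$ is calibrated along arrows at level $t$ with degree set $S$, then
\begin{displaymath}
F(M) = \sum_R \prod_{\lambda \in R} y_{h(\lambda)-t}.
\end{displaymath}
The sum is over those $R \subseteq S$ for which no arrow sends an $f_\lambda$ with $\lambda \in R$ to an $f_\mu$ with $\mu \in S \setminus R$.  If $S$ is interval-closed, these are its order filters.
\end{prop}

\begin{proof}
Let $z \in (\field^*)^4$ act by $f_\lambda \mapsto z^\lambda f_\lambda$.  This commutes with each arrow up to a scalar, so the torus acts on $Gr_{\mathbf{e}}(M)$.  The characters $z^\lambda$ are distinct, so the fixed points are the subrepresentations spanned by basis vectors, and these correspond to the sets $R$.  A complex variety with an algebraic torus action has the same Euler characteristic as its fixed locus \cite{BB}, which gives the formula.  The last assertion follows from the chains found in the proof of Lemma \ref{lemPaths}.
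\end{proof}

The representations attached to the terms $x_0,x_{-1},\ldots$ of the Gale-Robinson sequence are the iterates under $\Theta$ of the simple representation at $N$.  For these the condition in Theorem \ref{thmMain}(2) always holds, and we recover their description in \cite[Proposition 5.5]{GW}.  Let
\begin{displaymath}
O = \{\lambda \in \Z^4 : \lambda_1,\lambda_2 \geq 0 \geq \lambda_3,\lambda_4\}, \qquad S^{(j)} = O \cap X_{j-N-1},
\end{displaymath}
so that $M(S^{(1)},-N)$ is the simple representation at $N$.

\begin{cor}
For all $j \geq 1$,
\begin{displaymath}
\Theta(M(S^{(j)},j-N-1)) \cong M(S^{(j+1)},j-N).
\end{displaymath}
\end{cor}

\begin{proof}
On $O$ we have $h(\lambda) \geq \sum_i |\lambda_i|$, so each $S^{(j)}$ is finite.  It is interval-closed and sturdy because $O$ is a product of intervals.  Take $S = S^{(j)}$, so that $H$ is given by $h=j$.  A point of $S^+ \cup S^-$ is obtained from a point of $O$ by adding $\eps_1$, $\eps_2$, $-\eps_3$ or $-\eps_4$, so it lies in $O$.  A point $\lambda \in O \cap H$ is in $S^+$ if $(\lambda_1,\lambda_2) \neq 0$ and in $S^-$ if $(\lambda_3,\lambda_4) \neq 0$, and one of these holds since $j \geq 1$.  Hence $S' = S^{(j+1)}$, and Theorem \ref{thmMain} applies.
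\end{proof}

\end{document}
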